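\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cl}{\operatorname{\sf cl}}
\newcommand{\Int}{\operatorname{\sf int}}
\newcommand{\RO}{{\sf RO}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qr}{\mathbb{Q}^{\to}}
\newcommand{\Ta}{\mathbb{T}}
\newcommand{\Tc}{\mathbb{T}_{\sf cof}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{When is the frame of nuclei spatial: Forbidden subspaces}
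\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a frame whose elements are separated by countably generated Scott-open filters, and let $Y_L$ be its space of points. All continuous frames and all first countable topologies are of this kind. We describe the tower of assemblies of $L$ by means of countable forbidden subspaces:
\begin{itemize}
\item $N(L)$ is spatial iff $Y_L$ has no countable crowded Hausdorff subspace, iff the Cohen algebra is not a quotient of $L$.
\item For each ordinal $\alpha\ge2$, $N^\alpha(L)$ is spatial iff it is boolean, iff $Y_L$ contains no countable crowded Hausdorff space, no densely ordered chain, and no copy of de Brecht's space $S_0$.
\item If $L=\Op S$ with $S$ first countable, then $N(L)$ is spatial iff $Y_L$ contains no copy of $\Q$, iff $S$ contains none of three explicit countable spaces.
\end{itemize}
It follows that a second countable topology has a spatial assembly iff it has at most continuum many nuclei. We also show that no set of forbidden subspaces or quotients works for all spatial frames.
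\end{abstract}

\maketitle

\section{Introduction}

The nuclei on a frame $L$ form a frame $N(L)$, the \emph{assembly} of $L$, and iterating this construction gives the tower $N^\alpha(L)$, indexed by the ordinals. Let $Y_L$ be the space of points of $L$. A space is \emph{weakly scattered} if every nonempty closed subspace $F$ has a point $y$ whose closure contains a neighborhood of $y$ in $F$. The following is known about spatiality and booleanness in the tower.
\begin{itemize}
\item \'Avila, Bezhanishvili, Morandi, and Zald\'ivar \cite{ABMZa} proved that, for a spatial frame $L$, the frame $N(L)$ is spatial iff $Y_L$ is weakly scattered, and boolean iff $Y_L$ is scattered. Their theorem unifies results of Simmons \cite{Sim80}, Niefield and Rosenthal \cite{NR87}, and Isbell \cite{Isb91}.
\item In \cite{ABMZb} the same authors reduced the first criterion to a single obstruction for Alexandroff spaces $S$: the frame $N(\Op S)$ is spatial iff the infinite binary tree does not embed in $S$.
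\item De Brecht \cite{dB18} found finite lists of forbidden subspaces for related properties of second countable spaces. For instance, a countable second countable $T_D$-space is scattered iff it contains none of three specific spaces.
\item Booleanness of the later stages of the tower was studied by Wilson \cite{Wil94}, Plewe \cite{Ple00}, and Simmons \cite{Sim14}.
\end{itemize}

The criterion of \cite{ABMZa} concerns the first stage, and it does not say what a space that fails it must contain. In this paper we determine the obstructions, at every stage of the tower, for the frames whose elements are separated by countably generated Scott-open filters. We say that these frames are \emph{of pointwise countable type}. Without the words ``countably generated'' the condition is just spatiality. The class includes all continuous frames and the topologies of all first countable spaces, with no restriction on weight or separation. Since Alexandroff spaces are first countable, it includes the frames treated in \cite{ABMZb}.

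Let $\Qr$ be the set of rationals whose open sets are the rays $\Q\cap(t,\infty)$, where $-\infty\le t\le\infty$. Let $S_0$ be de Brecht's space: the tree $\omega^{<\omega}$ with the cones as a subbasis for the closed sets. For $L$ of pointwise countable type we prove the following.
\begin{itemize}
\item $N(L)$ is spatial iff every countable Hausdorff subspace of $Y_L$ is scattered, iff the Cohen algebra is not a quotient of $L$ (Theorem~\ref{thm: spatial}).
\item For $\alpha\ge2$, the frame $N^\alpha(L)$ is spatial iff, in addition, $Y_L$ contains neither $S_0$ nor $\Qr$ (Theorem~\ref{thm: higher}), and this happens iff $N^\alpha(L)$ is boolean (Theorem~\ref{thm: boolean}).
\end{itemize}
For $L=\Op S$ with $S$ first countable the lists are finite. The only obstruction in $Y_L$ is $\Q$ for $\alpha=1$, and the obstructions are $\Q$, $S_0$, $\Qr$ for $\alpha\ge2$. In $S$ itself there are exactly three obstructions to the spatiality of $N(L)$, one of which is the tree of \cite{ABMZb} (Theorem~\ref{thm: first countable}). As an application, an infinite second countable topology has $\cont=2^{\aleph_0}$ nuclei if its assembly is spatial, and $2^{\cont}$ nuclei otherwise (Theorem~\ref{thm: count}).

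One would like such a theorem for all spatial frames. We prove that there is none: at no stage $\alpha\ge1$ is spatiality characterized by a set of forbidden subspaces or quotients (Theorem~\ref{thm: no basis}). Moreover, the Hausdorff criterion already fails for countable sober Fr\'echet spaces (Example~\ref{ex: frechet}).

The theorem of \cite{ABMZa} is used throughout. The case distinction in Proposition~\ref{prop: scheme} adapts one in \cite[Sec.~3]{dB18}. The extraction of subsequences in Proposition~\ref{prop: S0 or chain} is in the manner of Ginsburg and Sands \cite{GS79}, and dense chains have a precedent as obstructions to topological scatteredness in \cite{Mis84}. Proposition~\ref{prop: unbounded} is built on Solovay's proof \cite{Sol66} of the Gaifman--Hales theorem.

\section{Frames, spaces, and the tower of assemblies}

Our references are \cite{Joh82} for frames and \cite{Eng89} for topology. Neighborhoods are open, compact spaces need not be Hausdorff, and ``almost all'' means all but finitely many. A space is \emph{crowded} if it is nonempty and has no isolated points. The boolean frame of regular open sets of $S$ is $\RO(S)$. The \emph{Cohen algebra} $\RO(\Q)$ is, up to isomorphism, the only nontrivial atomless boolean frame with a countable dense subset.

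We write $\le$ for the specialization order, so open sets are upsets and $\down y$ is the closure of $\{y\}$. The \emph{front topology} $\pi$ of a space is generated by its open and its closed sets. The sets $U\cap\down y$, with $U$ a neighborhood of $y$, form a local base at $y$ for $\pi$. Each $\up y$ is front-closed, and $\pi$ is Hausdorff if the space is $T_0$. Passing to the front topology commutes with passing to subspaces. Terms such as \emph{front-crowded} and \emph{front-scattered} refer to $\pi$. The space $Y_L$ is sober, and if $L$ is spatial we identify $L$ with $\Op Y_L$.

Put $N^0(L)=L$ and $N^{\alpha+1}(L)=N(N^\alpha(L))$, and take colimits at limit ordinals. We use the following standard facts \cite[Sec.~II.2]{Joh82}. The embedding $L\to N(L)$ is onto iff $L$ is boolean. Every frame homomorphism from $L$ to a boolean frame extends to $N(L)$, and hence to every $N^\alpha(L)$. As every frame embeds in a boolean frame, all maps in the tower are 1-1. If $M$ is the quotient of $L$ by a nucleus $j$, then $N(M)\cong\up j$. In particular, if $N(L)$ is spatial, then so is every quotient of $L$.

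\begin{theorem} \cite[Secs.~5 and 7]{ABMZa} \label{thm: ABMZ}
Let $L$ be a spatial frame.
\begin{enumerate}
\item $N(L)$ is spatial iff $Y_L$ is weakly scattered, and then $N(L)\cong\Op(Y_L,\pi)$.
\item $N(L)$ is boolean iff $Y_L$ is scattered.
\end{enumerate}
\end{theorem}

\begin{definition}
A nonempty space is \emph{splitting} if each of its nonempty open sets contains two disjoint nonempty open sets.
\end{definition}

Thus, a nonempty space $F$ is splitting iff $\RO(F)$ is atomless. Every crowded Hausdorff space is splitting. The next two lemmas are direct consequences of Theorem~\ref{thm: ABMZ}.

\begin{lemma} \label{lem: splitting}
For a space $S$, the frame $N(\Op S)$ is not spatial iff $S$ has a splitting subspace, iff $S$ has a closed splitting subspace.
\end{lemma}

\begin{proof}
If $F\subseteq S$ is splitting, then $\RO(F)$ is a nonspatial quotient of $\Op S$, so $N(\Op S)$ is not spatial. Conversely, suppose $N(\Op S)$ is not spatial, and let $F$ be a nonempty closed set witnessing that $Y_{\Op S}$ is not weakly scattered. If a nonempty open subset $U$ of $F$ were irreducible, then the generic point $y$ of its closure would satisfy $y\in U\subseteq\down y$. So $F$ is splitting. The closed subspace of $S$ corresponding to $F$ has the same frame of opens, hence is splitting.
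\end{proof}

\begin{lemma} \label{lem: tower}
Let $L$ be spatial and $\alpha\ge2$. Then $N^\alpha(L)$ is spatial iff $Y_L$ is weakly scattered and front-scattered. In this case $N^\alpha(L)\cong N^2(L)$ is boolean.
\end{lemma}

\begin{proof}
Either condition implies that $N(L)$ is spatial, since subframes of spatial frames are spatial. So we may assume that $Y_L$ is weakly scattered and $N(L)\cong\Op(Y_L,\pi)$. The space $(Y_L,\pi)$ is Hausdorff, so it is sober, and it is weakly scattered iff it is scattered. If $N^\alpha(L)$ is spatial, then so is $N^2(L)$, and $(Y_L,\pi)$ is scattered by Theorem~\ref{thm: ABMZ}. If $(Y_L,\pi)$ is scattered, then $N^2(L)$ is spatial and boolean by the same theorem, and the tower is constant from there on.
\end{proof}

We write $p\sqsubseteq q$ if the sequence $p$ is an initial segment of $q$. In any set of sequences, the \emph{cone} $[p]$ consists of the extensions of $p$. By Sierpi\'nski's theorem, every countable crowded metrizable space is homeomorphic to $\Q$. We use two such spaces:
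\begin{itemize}
\item the subspace $D$ of $2^\omega$ of eventually zero sequences;
\item the set $R=\omega^{<\omega}$, with basic neighborhoods $\{p\}\cup\bigcup_{n\ge m}[pn]$ of $p$, where $m\in\omega$.
\end{itemize}
The front topology of $S_0$ is that of $R$, and the front topology of $\Qr$ has as a base the rational intervals $(q,r]$. So both $S_0$ and $\Qr$ are homeomorphic to $\Q$ in the front topology.

\section{Pointwise countable type and perfect maps}

For a space $Z$, let $\K(Z)$ be the family of nonempty compact upsets that have a countable base of neighborhoods. Such bases are always taken to be decreasing.

\begin{definition}
\begin{enumerate}
\item A space $Z$ is \emph{of pointwise countable type} if for each neighborhood $U$ of a point $y$ there is $K\in\K(Z)$ with $y\in K\subseteq U$.
\item A frame is \emph{of pointwise countable type} if whenever $a\not\le b$, some countably generated Scott-open filter contains $a$ and not $b$.
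\end{enumerate}
\end{definition}

For Hausdorff spaces, (1) is the classical notion. If $S$ is of pointwise countable type, then so is $\Op S$, because the neighborhood filter of a compact set is Scott-open. This applies to first countable spaces, where we can take $K=\up y$. Every continuous frame is of pointwise countable type as well: if $a\not\le b$, choose $c\ll a$ with $c\not\le b$, and take the filter generated by a sequence $a\gg a_1\gg a_2\gg\cdots\gg c$.

We use the Hofmann--Mislove theorem \cite[Sec.~II-1]{GHK03}: in a sober space, the Scott-open filters of open sets are exactly the neighborhood filters of compact upsets. Consequently, the intersection of a decreasing sequence of compact upsets is compact, and each of its neighborhoods contains a term of the sequence.

\begin{lemma}
A frame $L$ is of pointwise countable type iff $L$ is spatial and $Y_L$ is of pointwise countable type.
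\end{lemma}

\begin{proof}
Let $L$ be of pointwise countable type. If a Scott-open filter contains $a$ and not $b$, then Zorn's lemma gives $m\ge b$ maximal outside the filter. This $m$ is meet-prime and $a\not\le m$, so $L$ is spatial. Given $y\in U\in\Op Y_L$, separate $U$ from $Y_L\setminus\down y$. The Hofmann--Mislove theorem gives $K\in\K(Y_L)$ that lies in $U$ and meets $\down y$, so $y\in K$. The converse was observed above.
\end{proof}

Call a subset of a space \emph{admissible} if it is the intersection of an upset and a closed set. Admissible subspaces of sober spaces are sober, and an admissible subset of an admissible subspace is admissible.

\begin{lemma} \label{lem: compact}
Let $Y$ be a sober space.
\begin{enumerate}
\item If $Z_0\supseteq Z_1\supseteq\cdots$ are nonempty compact admissible sets, then $\bigcap Z_n$ is nonempty and compact, and each of its neighborhoods contains some $Z_n$.
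\item If $Y$ is of pointwise countable type, then so are its locally closed subspaces and the members of $\K(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We have $Z_n=\up Z_n\cap\cl Z_n$, so $\bigcap Z_n$ is closed in the compact set $K=\bigcap\up Z_n$. Let $U$ be an open set containing $\bigcap Z_n$. Then $U\cup(Y\setminus\cl Z_m)$ contains $K$ for some $m$, and hence contains $\up Z_n$ for some $n\ge m$. Thus, $Z_n\subseteq U$. In particular, $U\ne\varnothing$, so $\bigcap Z_n\ne\varnothing$.

(2). This is clear for open subspaces. If $C$ is closed and $K\in\K(Y)$ meets $C$, then $K\cap C\in\K(C)$, which settles closed subspaces. Now let $K\in\K(Y)$ and $y\in K\cap U$ with $U$ open. Closing off in $\omega$ steps, we find a countable family $\mathcal V$ of neighborhoods of $y$ with these properties: it is closed under finite intersections; it contains $U$ and a neighborhood base of $K$; and each $V\in\mathcal V$ contains some $K_V\in\K(Y)$ that has a neighborhood base in $\mathcal V$. The filter generated by $\mathcal V$ is the union of the neighborhood filters of the $K_V$, so it is Scott-open. It is therefore the neighborhood filter of some $K'\in\K(Y)$, and $y\in K'\subseteq K\cap U$.
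\end{proof}

A continuous map $f:Z\to X$ is \emph{perfect} if its fibers are nonempty and compact, and every neighborhood of a fiber $f^{-1}(x)$ contains $f^{-1}(V)$ for some neighborhood $V$ of $x$. The next lemma is the usual argument with minimal upper semicontinuous maps. We give the proof because $Z$ need not be Hausdorff.

\begin{lemma} \label{lem: selection}
Let $f:Z\to X$ be perfect and $g:T\to X$ continuous. There is a map $s:T\to Z$ such that $fs=g$ and $s^{-1}(U)\subseteq\cl\Int s^{-1}(U)$ for all $U\in\Op Z$. For such $s$, the map $U\mapsto\Int\cl\Int s^{-1}(U)$ is a frame homomorphism $\Op Z\to\RO(T)$.
\end{lemma}

\begin{proof}
Consider the maps $\Phi$ that assign to each $t\in T$ a nonempty relatively closed subset of $f^{-1}(g(t))$, and for which $\Phi^+(U)=\{t\mid\Phi(t)\subseteq U\}$ is open whenever $U$ is. The map $t\mapsto f^{-1}(g(t))$ is one of them. By compactness of the fibers, they are closed under pointwise intersections of chains. Let $\Phi$ be a minimal one, and choose $s(t)\in\Phi(t)$.

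Let $s(t)\in U$, and suppose a neighborhood $V$ of $t$ misses $\Phi^+(U)$. Define $\Psi$ by removing $U$ from the values of $\Phi$ at the points of $V$. The values of $\Psi$ are nonempty, and $\Psi^+(G)=\Phi^+(G)\cup(V\cap\Phi^+(G\cup U))$. This contradicts minimality. So $t$ is in the closure of the open set $\Phi^+(U)\subseteq s^{-1}(U)$.

The map in the statement preserves finite meets because $\Int s^{-1}$ does. It preserves joins because $\Int s^{-1}(U)$ is dense in $s^{-1}(U)$.
\end{proof}

\begin{corollary} \label{cor: selection}
If there is a perfect map $f:Z\to\Q$, then $Z$ has a countable crowded Hausdorff subspace $X$ such that $\RO(X)$ is the Cohen algebra.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem: selection} to the identity of $\Q$, and let $X=s[\Q]$. As $f$ is 1-1 on $X$, the space $X$ is Hausdorff. Each nonempty open subset of $X$ contains one of the infinite open sets $s[I]=X\cap f^{-1}(I)$, where $I$ is an open interval with rational endpoints. So $X$ is crowded and $\RO(X)$ has a countable dense subset.
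\end{proof}

\section{When is $N(L)$ spatial?}

We apply the following construction twice, first to compact sets and then to singletons.

\begin{proposition} \label{prop: scheme}
Let $F$ be a splitting space. Let $\K$ be a family of nonempty subsets of $F$, each with a countable base of neighborhoods, such that every nonempty open set contains a member of $\K$. Then there are open sets $G_p$ and sets $K_p\in\K$, for $p\in2^{<\omega}$, such that $K_p\subseteq G_p$, the sets $G_{p0}$ and $G_{p1}$ are disjoint subsets of $G_p$, and one of the following holds.
\begin{enumerate}
\item[(I)] For each $p$ we have $K_{p0}=K_p$, and the sets $G_{p0^n}$ form a neighborhood base of $K_p$.
\item[(II)] For each $p$, every neighborhood of $K_p$ contains $G_q$ for almost all $q\sqsupseteq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a base $V_n(K)$ for each $K\in\K$. Say that $K$ \emph{dominates} a nonempty open set $W$ if every neighborhood of $K$ meets every nonempty open subset of $W$.

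First suppose there is a nonempty open set $G$ such that no member of $\K$ contained in $G$ dominates a nonempty open subset of $G$. Put $G_\varnothing=G$ and choose $K_\varnothing\subseteq G$. Given $K_p\subseteq G_p\subseteq G$, there are a neighborhood $V$ of $K_p$ and a nonempty open $G_{p1}\subseteq G_p$ disjoint from $V$. Put $K_{p0}=K_p$ and $G_{p0}=G_p\cap V\cap V_{|p|}(K_p)$, and choose $K_{p1}\subseteq G_{p1}$. This gives (I).

Otherwise, put $G_\varnothing=F$. Given $G_p$, choose $K_p\subseteq G_p$ and a nonempty open $W_p\subseteq G_p$ dominated by $K_p$. Inductively, $W_p\subseteq W_r$ for all $r\sqsubseteq p$. So each $V_{|p|}(K_r)$ with $r\sqsubseteq p$ has dense trace on $W_p$, and the open set
\[
W_p\cap\bigcap\{V_{|p|}(K_r)\mid r\sqsubseteq p\}
\]
is nonempty. Let $G_{p0}$ and $G_{p1}$ be disjoint nonempty open subsets of it. This gives (II).
\end{proof}

\begin{theorem} \label{thm: spatial}
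For a frame $L$ of pointwise countable type, the following conditions are equivalent.
\begin{enumerate}
\item $N(L)$ is spatial.
\item Every countable Hausdorff subspace of $Y_L$ is scattered.
\item The Cohen algebra is not a quotient of $L$.
\item No subspace of $Y_L$ admits a perfect map to $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) by Lemma~\ref{lem: splitting}, and it implies (3) because the Cohen algebra is not spatial. Each of (2) and (3) implies (4) by Corollary~\ref{cor: selection}.

(4) $\Rightarrow$ (1). Suppose $N(L)$ is not spatial, and let $F$ be a closed splitting subspace of $Y_L$. Then $F$ is sober and of pointwise countable type. We work in $F$ and apply Proposition~\ref{prop: scheme} to $\K(F)$.

In case (I), put $Z_b=K_p$ for $b=p0^\omega\in D$. In case (II), let $M_p=\bigcup_{q\sqsupseteq p}K_q$. This upset is compact, because finitely many open sets that cover $K_p$ cover almost all of the $K_q$. Put $Z_b=\bigcap_n M_{b|n}$ for $b\in D$, where $b|n$ is the initial segment of length $n$.

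In both cases $Z_b$ is nonempty and compact, and $Z_b\subseteq G_{b|n}$ for all $n$. Let $Z=\bigcup_{b\in D}Z_b$, and let $f:Z\to D$ have fibers $Z_b$. Since $f^{-1}[p]=Z\cap G_p$, the map $f$ is continuous. Each neighborhood of $Z_b$ contains some $G_{b|n}$ in case (I), and some $M_{b|n}$ in case (II) by Lemma~\ref{lem: compact}(1). Either way, it contains $f^{-1}[b|n]$. Thus, $f$ is perfect.
\end{proof}

The spaces excluded in (2) cannot be replaced by $\Q$ alone. Indeed, $\beta\mathbb N$ is compact Hausdorff and not scattered, and it has no nontrivial convergent sequences. We next show that $\Q$ does suffice for first countable spaces.

\begin{definition}
Let $\Ta$ be the set $2^{<\omega}$ with the cones $[p]$ as a base. Let $\Tc$ be the same set with the sets $[p]\setminus E$, where $E$ is finite, as a base.
\end{definition}

We need Ramsey's theorem for trees \cite{CHM09}: if the pairs $p\sqsubset q$ of $2^{<\omega}$ are colored with two colors, then there is a subset order-isomorphic to $2^{<\omega}$ in which all such pairs have the same color.

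\begin{theorem} \label{thm: first countable}
For a first countable space $S$, the following conditions are equivalent.
\begin{enumerate}
\item $N(\Op S)$ is spatial.
\item None of $\Q$, $\Ta$, $\Tc$ embeds in $S$.
\item $\Q$ does not embed in the soberification $Y_{\Op S}$ of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three spaces are splitting, so (1) implies (2) and (3) by Lemma~\ref{lem: splitting}. Suppose (1) fails. Apply Proposition~\ref{prop: scheme} to a splitting subspace $F$ of $S$ and the family of its singletons, and write $K_p=\{x_p\}$. In case (I), the map $p0^\omega\mapsto x_p$ embeds $D$ in $S$, and hence in $Y_{\Op S}$. So assume (II).

If $r\sqsubset p$, then $x_r\notin G_p$, for otherwise $G_p$ would contain some $G_q$ with $q$ incomparable to $p$. Therefore, $x_q\in G_p$ iff $q\sqsupseteq p$. So the $x_p$ form a copy of the set $2^{<\omega}$ in which cones are open and every neighborhood of $p$ contains almost all of $[p]$. Both properties pass to subsets order-isomorphic to $2^{<\omega}$. Color $p\sqsubset q$ according to whether $x_p\le x_q$, and pass to a homogeneous subset. If $x_p\le x_q$ always holds there, then $[p]$ is the least neighborhood of $p$, and we have a copy of $\Ta$. If it never holds, then each $q\sqsupset p$ is missed by a neighborhood of $p$, and we have a copy of $\Tc$. Thus, (2) fails.

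For $b\in2^\omega$, condition (II) gives
\[
y_b:=\{U\in\Op S\mid G_{b|n}\subseteq U\text{ for some }n\}=\{U\in\Op S\mid x_{b|n}\in U\text{ for some }n\}.
\]
The first description shows that $y_b$ is a filter, and the second that it is completely prime. By the first description, $b\mapsto y_b$ is a continuous map $2^\omega\to Y_{\Op S}$. If $U\cap F=G_p$, then $U\in y_b$ iff $p\sqsubseteq b$. So this map is an embedding, and (3) fails.
\end{proof}

\begin{remark}
None of the three spaces embeds in another, so the list in (2) cannot be shortened. Indeed, $\Ta$ is not $T_1$, and its $T_1$-subspaces are discrete. The space $\Tc$ is $T_1$, and it has no crowded Hausdorff subspace: a crowded subspace contains nodes $p\sqsubset q$ and infinitely many nodes of $[q]$, so $p$ and $q$ cannot be separated in it. Only $\Ta$ is Alexandroff, so for Alexandroff spaces Theorem~\ref{thm: first countable} is the theorem of \cite{ABMZb}.
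\end{remark}

\section{When is $N^\alpha(L)$ spatial?}

In view of Lemma~\ref{lem: tower}, we have to find the obstructions to being front-scattered. A \emph{dense chain} in a $T_0$-space is a subset that is isomorphic to $\Q$ in the specialization order.

\begin{lemma} \label{lem: chain}
A sober space $Y$ contains a dense chain iff it contains a copy of $\Qr$.
\end{lemma}

\begin{proof}
A copy of $\Qr$ is a dense chain. Conversely, let $(c_q)_{q\in\Q}$ be strictly increasing. For $r\in\Q$, let $y_r$ be the generic point of the closure of $\{c_q\mid q<r\}$. An open set $U$ contains $y_r$ iff it contains some $c_q$ with $q<r$. So $\{r\mid y_r\in U\}$ is open in $\Qr$, and for $U=Y\setminus\down c_t$ it is $\Q\cap(t,\infty)$. Thus, $r\mapsto y_r$ embeds $\Qr$ in $Y$.
\end{proof}

\begin{lemma} \label{lem: nowhere dense}
Let $P$ be a front-crowded $T_0$-space with no dense chain. There is a nonempty front-open set $W$ such that $W\cap\up c$ is front-nowhere dense for each $c\in W$. In particular, $P$ is not a chain.
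\end{lemma}

\begin{proof}
Suppose not. Since the sets $\up c$ are front-closed, each nonempty front-open $W$ contains a point $c$ and a nonempty front-open set $W_1\subseteq\up c\setminus\{c\}$. The set $W_0=(W\cap\down c)\setminus\{c\}$ is also nonempty and front-open. Repeating this in $W_0$ and in $W_1$, we obtain points $c_p$, for $p\in2^{<\omega}$, with $c_{p0q}<c_p<c_{p1r}$ for all $p,q,r$. They form a dense chain, a contradiction. Finally, if $P$ is a chain and $c<d$ are in $W$, then $W\setminus\down c$ is a nonempty front-open subset of $\up c$.
\end{proof}

\begin{definition}
A point $y$ of a space $P$ is \emph{approachable} if there are nonempty front-open sets $A_k\subseteq\down y\setminus\{y\}$, for $k\in\omega$, such that every neighborhood of $y$ contains almost all $A_k$.
\end{definition}

In this situation every front-neighborhood of $y$ also contains almost all $A_k$.

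\begin{lemma} \label{lem: S0}
Let $P$ be a front-crowded $T_0$-space with no dense chain. If the approachable points are front-dense in $P$, then $S_0$ embeds in $P$.
\end{lemma}

\begin{proof}
The hypotheses pass to nonempty front-open subspaces. So by Lemma~\ref{lem: nowhere dense} we may assume that every $\up c$ is front-nowhere dense. Enumerate $\omega^{<\omega}$ so that each node comes after its initial segments. We choose front-open sets $B_p$ and approachable points $y_p\in B_p$, with witnesses $A_{p,k}$, so that
\[
y_r\le y_q\iff q\sqsubseteq r. \tag{$*$}
\]
Put $B_\varnothing=P$ and let $y_\varnothing$ be any approachable point. Suppose $pn$ is the next node, and let $E$ be the finite set of nodes already treated. If $q\in E$ and $q\not\sqsubseteq p$, then $y_p\notin\down y_q$. So there is $k\ge n$ such that $A_{p,k}$ lies in $B_p$ and misses all these sets $\down y_q$. Put $B_{pn}=A_{p,k}$, and let $y_{pn}$ be an approachable point of $B_{pn}\setminus\bigcup_{q\in E}\up y_q$. This preserves $(*)$.

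Identify $p$ with $y_p$. By $(*)$, cones are closed in the resulting topology on $\omega^{<\omega}$. Since $[pn]\subseteq B_{pn}$, every neighborhood of $p$ contains $[pn]$ for almost all $n$. Let $U$ be a neighborhood of $p$. Then $U$ contains each $r\sqsubseteq p$, and hence almost all cones $[rn]$ for each such $r$. Every node outside $U$ lies in a cone $[rn]$ with $r\sqsubseteq p$ and $p\notin[rn]$. So the complement of $U$ is covered by finitely many cones that miss $p$. Thus, the topology is that of $S_0$.
\end{proof}

A sober space of pointwise countable type may have points of uncountable character, so it takes some work to find approachable points. We use the following source of splitting subspaces.

\begin{lemma} \label{lem: family}
Let $\mathcal C$ be a nonempty family of nonempty compact subsets of a space $X$. Suppose that every open set containing a member of $\mathcal C$ contains two members that have disjoint neighborhoods. Then $X$ has a splitting subspace.
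\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, there is a minimal closed set $F$ meeting all members of $\mathcal C$. Let $U$ be an open set meeting $F$. By minimality, $U\cup(X\setminus F)$ contains a member of $\mathcal C$. So it contains two members with disjoint neighborhoods $U_0$ and $U_1$. Both members meet $F$, so the sets $U_i\cap U\cap F$ are nonempty. Thus, $F$ is splitting.
\end{proof}

For a $T_0$-space $Z$, let $P(Z)$ be the union of its front-crowded subsets. This set is front-closed, and it is front-crowded unless $Z$ is front-scattered. If $W$ is locally closed in $Z$, then $P(W)=W\cap P(Z)$. A sequence \emph{converges to a set} $K$ if every neighborhood of $K$ contains almost all of its terms. It is \emph{discrete} if its terms are distinct and form a discrete subspace.

\begin{lemma} \label{lem: reduction}
Let $Y$ be a sober space of pointwise countable type that has no splitting subspace and no dense chain, and is not front-scattered. Then $Y$ has a sober subspace $Z$ of pointwise countable type such that $P(Z)\ne\varnothing$ and$:$
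\begin{enumerate}
\item every member of $\K(Z)$ is front-scattered;
\item no discrete sequence in $P(Z)$ converges to a member of $\K(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Z$ be the family of admissible subspaces $Z$ of $Y$ that are of pointwise countable type and have $P(Z)\ne\varnothing$. Then $Y\in\Z$. By Lemma~\ref{lem: compact}(2), if $Z\in\Z$, then $\Z$ contains every locally closed subset of $Z$ that meets $P(Z)$, and every member of $\K(Z)$ that is not front-scattered.

Suppose first that every member of $\Z$ contains a compact member of $\Z$. We choose compact $Z_p\in\Z$ for $p\in2^{<\omega}$, starting with any $Z_\varnothing$. Given $Z_p$, Lemma~\ref{lem: nowhere dense} yields incomparable $u,v\in P(Z_p)$, and we choose
\[
Z_{p0}\subseteq(Z_p\cap\down u)\setminus\down v,\qquad Z_{p1}\subseteq(Z_p\cap\down v)\setminus\down u.
\]
For $b\in2^\omega$ put $C_b=\bigcap_nZ_{b|n}$, and let $X=\bigcup_bC_b$. We have $X\cap Z_{p0}=(X\cap Z_p)\setminus\down v$, and similarly for $p1$. So all $X\cap Z_p$ are open in $X$. By Lemma~\ref{lem: compact}(1), the $C_b$ are nonempty and compact, and every neighborhood of $C_b$ in $X$ contains some $X\cap Z_{b|n}$. Lemma~\ref{lem: family} now gives a splitting subspace, a contradiction. Therefore, some $Z'\in\Z$ contains no compact member of $\Z$. Every member of $\Z$ contained in $Z'$ satisfies (1).

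Suppose next that (2) fails for every member of $\Z$ contained in $Z'$. We choose $W_p\in\Z$ and compact $C_p\subseteq W_p$ for $p\in\omega^{<\omega}$, starting with $W_\varnothing=Z'$. Given $W_p$, we work in this space. Take a discrete sequence $(a_n)$ in $P(W_p)$ converging to some $K\in\K(W_p)$ with base $(V_n)$. Passing to a subsequence, we may assume $a_n\in V_n$. Choose open $O_n\subseteq V_n$ containing $a_n$ and no other term, and put
\[
W_{pn}=O_n\cap\down a_n,\qquad E_m=\cl\{a_n\mid n\ge m\},\qquad C_p=K\cap\bigcap\nolimits_mE_m.
\]
Then $W_{pn}\in\Z$ and $C_p$ is compact. If $U$ is open and $C_p\subseteq U$, then $K\subseteq U\cup(W_p\setminus E_m)$ for some $m$. Since $W_{pn}\subseteq V_n\cap E_m$ for $n\ge m$, it follows that $U$ contains almost all $W_{pn}$. In particular, $C_p\ne\varnothing$. Also, $O_n$ misses $C_p$, and it misses $W_{pm}$ for $m\ne n$.

Let $X=\bigcup_pC_p$. Then $X\cap W_p=\bigcup_{q\sqsupseteq p}C_q$ and $X\cap W_{pn}=X\cap W_p\cap O_n$. So all $X\cap W_p$ are open in $X$. A neighborhood of $C_p$ in $X$ contains almost all $C_{pn}$, and these have the pairwise disjoint neighborhoods $X\cap W_{pn}$. Again Lemma~\ref{lem: family} gives a splitting subspace, a contradiction. Thus, some $Z\in\Z$ contained in $Z'$ satisfies (2).
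\end{proof}

\begin{proposition} \label{prop: S0 or chain}
Let $Y$ be a sober space of pointwise countable type with no splitting subspace. If $Y$ is not front-scattered, then it contains a copy of $S_0$ or of $\Qr$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: chain} we may assume that $Y$ has no dense chain. We work in the subspace $Z$ of Lemma~\ref{lem: reduction}, and put $P=P(Z)$. Let $a\in P$ and let $O$ be a neighborhood of $a$. By Lemma~\ref{lem: S0}, it suffices to find an approachable point of the space $P$ in $O\cap\down a$.

Choose $K\in\K(Z)$ with $a\in K\subseteq O$, and let $(V_n)$ be a base for $K$. Since $P$ is front-crowded, we can recursively choose $a_n<a$ in $(P\cap V_n)\setminus\bigcup_{i<n}\down a_i$. The sets
\[
A_n=(P\cap V_n\cap\down a_n)\setminus\bigcup\nolimits_{i<n}\down a_i
\]
are nonempty and front-open in $P$. Call a sequence $(b_k)$ a \emph{thread} if $b_k\in A_{n_k}$ for some $n_0<n_1<\cdots$. Every thread converges to $K$, and $b_l\not\le b_k$ for $k<l$. Call a thread \emph{coherent} if it converges to each of its own terms.

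Every thread has a coherent subsequence. For otherwise each subsequence has a term with a neighborhood that misses infinitely many of its terms. Recursively, we get a subsequence in which each term has a neighborhood missing all later terms. We can also remove from this neighborhood the closures of the finitely many earlier terms. So the subsequence is discrete, contrary to Lemma~\ref{lem: reduction}(2).

The terms of a coherent thread form an irreducible set. Call the generic point $y$ of its closure the \emph{apex} of the thread. The terms are strictly below $y$ and converge to $y$. Since $P$ is front-closed, $y\in P$, and clearly $y\le a$. If the thread converges to some $K'\in\K(Z)$, then $y\in K'$, since otherwise $Z\setminus\down y$ would be a neighborhood of $K'$ containing no term.

The set $E$ of all apexes is therefore a nonempty subset of $P\cap K\cap\down a$. By Lemma~\ref{lem: reduction}(1), it has a front-isolated point $y$. Let $U$ be open with $U\cap\down y\cap E=\{y\}$. Choose $K'\in\K(Z)$ with $y\in K'\subseteq U$, and let $(V_k')$ be a base for $K'$. Take a coherent thread with apex $y$, and pass to a subsequence $b_k\in A_{n_k}\cap V'_k$. The sets
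\[
A'_k=A_{n_k}\cap V'_k\cap\down b_k
\]
are nonempty front-open subsets of $P$ contained in $\down y\setminus\{y\}$. Suppose a neighborhood $G$ of $y$ fails to contain infinitely many of them. Choosing points of the nonempty sets $A'_k\setminus G$, we get a thread outside $G$ that converges to $K'$. The apex $y'$ of a coherent subsequence satisfies $y'\in K'\subseteq U$ and $y'\le y$, so $y'=y$. But $y'\notin G$, a contradiction. Thus, $y$ is approachable.
\end{proof}

\begin{theorem} \label{thm: higher}
Let $L$ be a frame of pointwise countable type and let $\alpha\ge2$. Then $N^\alpha(L)$ is spatial iff $Y_L$ contains no countable crowded Hausdorff space, no copy of $S_0$, and no copy of $\Qr$. If $L=\Op S$ with $S$ first countable, this holds iff none of $\Q$, $S_0$, $\Qr$ embeds in $Y_L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: tower}, $N^\alpha(L)$ is spatial iff $N(L)$ is spatial and $Y_L$ is front-scattered. The first condition is described by Theorems~\ref{thm: spatial} and~\ref{thm: first countable}. When it holds, $Y_L$ has no splitting subspace. As $S_0$ and $\Qr$ are front-crowded, Proposition~\ref{prop: S0 or chain} then shows that $Y_L$ is front-scattered iff it contains neither of them.
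\end{proof}

\begin{remark}
All three obstructions are needed, already for second countable spaces. The space $\Q$ is sober and contains neither $S_0$ nor $\Qr$. The soberification of $\Qr$ is a chain, so it contains neither $\Q$ nor $S_0$. Finally, $S_0$ has no dense chain, and it is weakly scattered, hence sober \cite[Sec.~7]{ABMZa} and without copies of $\Q$. To see that it is weakly scattered, let $p$ be a shortest node of a nonempty closed set $F$. For each $r\sqsubset p$, the set $F$ meets only finitely many cones $[rn]$. Removing those that miss $p$ leaves a neighborhood of $p$ whose trace on $F$ lies in $[p]=\down p$.
\end{remark}

\section{When is $N^\alpha(L)$ boolean?}

Call a frame $L$ \emph{bounded} if there is a cardinal $\lambda$ such that, for every frame homomorphism $h$ from $L$ to a boolean frame, the complete subalgebra generated by $h[L]$ has at most $\lambda$ elements.

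\begin{lemma} \label{lem: bounded}
Let $L$ be spatial and let $N^\alpha(L)$ be boolean for some $\alpha$. Then $\Op Z$ and $\Op(Z,\pi)$ are bounded for every subspace $Z$ of $Y_L$.
\end{lemma}

\begin{proof}
A frame homomorphism $h$ from $L$ to a boolean frame extends to $N^\alpha(L)$. The extension preserves complements, so its image is a complete subalgebra containing $h[L]$. Thus, $L$ is bounded, and so is its quotient $\Op Z$. Every front-open set is a union of differences of open sets. So a homomorphism on $\Op(Z,\pi)$ generates the same complete subalgebra as its restriction to $\Op Z$.
\end{proof}

We do not claim the case $Z=\Q$ of the next proposition as new (cf.~\cite{Ple00}), but we need the statement for perfect preimages.

\begin{proposition} \label{prop: unbounded}
If there is a perfect map $Z\to\Q$, then $\Op Z$ is not bounded.
\end{proposition}

\begin{proof}
We take the map to be $f:Z\to R$. Let $\kappa$ be an infinite cardinal and let $T=(\kappa\times\omega)^{<\omega}$. Write $(\xi_j,k_j)$ for the $j$th entry of $t\in T$. The $m$th basic neighborhood of $t$ consists of $t$ and the cones $[t(\xi,k)]$ with $\xi<\kappa$ and $k\ge m$. Cones are clopen, and every nonempty open set contains a cone.

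Let $g(t)\in R$ be the sequence of the same length as $t$ whose $j$th entry is
\[
2^jk_j+\sum\{2^i\mid i<j\text{ and }\xi_j<\xi_i\}.
\]
Then $g$ maps the $m$th basic neighborhood of $t$ into that of $g(t)$, so $g$ is continuous. Let $h:\Op Z\to\RO(T)$ be the homomorphism of Lemma~\ref{lem: selection}, and let $B$ be the complete subalgebra generated by its image. For $i<j$ and $\gamma<\kappa$, put
\[
a_{ij}=\Int\cl\{t\mid |t|>j,\ \xi_j<\xi_i\},\qquad b_{i,\gamma}=\Int\cl\{t\mid|t|>i,\ \xi_i<\gamma\}.
\]
Let $V$ be the open set of those $p\in R$ with $|p|>j$ whose $j$th entry has $i$th binary digit $1$. Then $a_{ij}=\Int\cl g^{-1}(V)=h(f^{-1}(V))\in B$. We claim that
\[
b_{i,\gamma+1}=\bigwedge\nolimits_{j>i}(a_{ij}\to b_{j,\gamma}).
\]
Let $|t|>i$. If $\xi_i\le\gamma$, then $[t]\wedge a_{ij}\le b_{j,\gamma}$ for all $j>i$, so $[t]$ is below both sides. If $\xi_i>\gamma$, then $[t]$ is disjoint from the left side. It is not below the right side either, because for $j=|t|$ the cone $[t(\gamma,0)]$ is below $a_{ij}$ and disjoint from $b_{j,\gamma}$. As these cones $[t]$ are dense in $\RO(T)$, the claim follows.

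Now $b_{i,0}=0$, and $b_{i,\gamma}=\bigvee_{\delta<\gamma}b_{i,\delta}$ for limit $\gamma$. By induction on $\gamma$, all $b_{i,\gamma}$ belong to $B$. The $b_{0,\gamma}$ are pairwise distinct, so $|B|\ge\kappa$.
\end{proof}

\begin{theorem} \label{thm: boolean}
Let $L$ be a frame of pointwise countable type and let $\alpha\ge2$. Then $N^\alpha(L)$ is boolean iff it is spatial.
\end{theorem}

\begin{proof}
If $N^\alpha(L)$ is spatial, then it is boolean by Lemma~\ref{lem: tower}. Suppose it is not spatial. By Theorems~\ref{thm: higher} and~\ref{thm: spatial}, $Y_L$ has a subspace $Z$ that either admits a perfect map to $\Q$ or is a copy of $S_0$ or $\Qr$. In the latter case $(Z,\pi)$ is homeomorphic to $\Q$. By Proposition~\ref{prop: unbounded}, one of $\Op Z$ and $\Op(Z,\pi)$ is not bounded. So $N^\alpha(L)$ is not boolean by Lemma~\ref{lem: bounded}.
\end{proof}

The remaining case, booleanness of $N(L)$, is covered by Theorem~\ref{thm: ABMZ}(2). It cannot be tested by countable subspaces, even for continuous frames.

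\begin{example}
Give $Y=\omega_1+1$ the topology whose nonempty open sets are the order-open sets containing $\omega_1$. Then $Y$ is sober and has a base of compact open sets. It is crowded, so $N(\Op Y)$ is not boolean. In a countable subspace the point $\omega_1$, if present, is isolated, and the other points carry the topology induced by the ordinal $\omega_1$. So every countable subspace is first countable and scattered.
\end{example}

\section{Counting nuclei}

For second countable spaces, Theorem~\ref{thm: first countable} shows that spatiality of the assembly is decided by its size.

\begin{lemma} \label{lem: chains}
If $\Q$ does not embed in a second countable $T_0$-space $Y$, then $Y$ is a countable union of chains.
\end{lemma}

\begin{proof}
Let $\rho$ be the second countable topology generated by the members of a countable base $\mathcal B$ and their complements. The points comparable with a given point form a $\rho$-closed set. Call $x\in A$ \emph{linear in} $A$ if some $\rho$-neighborhood of $x$ meets $A$ only in points comparable with $x$.

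We claim that every nonempty $A\subseteq Y$ has a linear point. Otherwise, choose $x_p\in A$ and $\rho$-open $W_p\ni x_p$, for $p\in2^{<\omega}$, as follows. Start with $W_\varnothing=Y$. Put $x_{p0}=x_p$, and let $x_{p1}\in A\cap W_p$ be incomparable with $x_p$. Choose $U_0,U_1\in\mathcal B$ with $x_{pi}\in U_i\setminus U_{1-i}$ and with $U_0$ inside the $|p|$th member of a fixed decreasing local base at $x_p$. Put $W_{pi}=(W_p\cap U_i)\setminus U_{1-i}$. On the set $X$ of all $x_p$ we have $X\cap W_{pi}=X\cap W_p\cap U_i$, so all $X\cap W_p$ are open in $X$. It follows that $p0^\omega\mapsto x_p$ embeds $D$ in $Y$, a contradiction.

Call a set \emph{small} if it is a countable union of chains, and let $A$ be the set of points with no small $\rho$-neighborhood. Then $Y\setminus A$ is small. So is the set of linear points of $A$, because those witnessed by the same basic $\rho$-open set form a chain. Hence the set $A'$ of nonlinear points of $A$ is $\rho$-dense in $A$. By density, a linear point of $A'$ would be linear in $A$. So $A'$ has no linear point, and $A'=\varnothing$ by the claim. Thus, $A=\varnothing$ and $Y$ is small.
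\end{proof}

\begin{theorem} \label{thm: count}
Let $S$ be a second countable space with $L=\Op S$ infinite. Then $|N(L)|=\cont$ if $N(L)$ is spatial, and $|N(L)|=2^{\cont}$ otherwise.
\end{theorem}

\begin{proof}
Since $|L|\le\cont$, we have $|N(L)|\le2^{\cont}$. The complemented elements of $N(L)$ form an infinite boolean algebra, which has an infinite disjoint family. Taking joins of subfamilies gives $|N(L)|\ge\cont$.

Suppose $N(L)$ is spatial. Then $N(L)\cong\Op(Y_L,\pi)$, and $Y_L$ is a countable union of chains by Lemma~\ref{lem: chains}. So it suffices to show that a chain $C\subseteq Y_L$ has at most $\cont$ front-open subsets. Let $(B_n)$ be a base of $C$. The map $x\mapsto\sum\{2^{-n}\mid x\in B_n\}$ order-embeds $C$ in the reals. So $C$ has at most $\cont$ convex subsets, and any disjoint family of convex sets with at least two points each is countable. A front-open set is the union of its maximal convex subsets. If one of these is a singleton $\{x\}$, then $\{x\}=B_n\cap\down x$ for some $n$, and $x$ is the least point of $B_n$. Hence each front-open set is a countable union of convex sets, and there are at most $\cont$ of them.

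Suppose $N(L)$ is not spatial. By Theorem~\ref{thm: first countable}, $\Op D$ is a quotient of $L$, so it suffices to find $2^{\cont}$ nuclei on $\Op D$. Let $\mathcal A$ be an almost disjoint family of $\cont$ infinite subsets of $\omega$. For $A\in\mathcal A$, the sequences in $D$ with support in $A$ form a closed crowded set $F_A$, and $F_A\cap F_B$ is finite for $A\ne B$. For $\mathcal X\subseteq\mathcal A$, the natural frame homomorphism $\Op D\to\prod_{A\in\mathcal X}\RO(F_A)$ sends $D\setminus F_B$ to $1$ iff $B\notin\mathcal X$. So distinct sets $\mathcal X$ give distinct nuclei.
\end{proof}

\section{Arbitrary spatial frames}

We finish by showing that the countability hypothesis cannot be removed.

\begin{theorem} \label{thm: no basis}
For every infinite cardinal $\kappa$ there is a Hausdorff space $S$ with the following properties.
\begin{enumerate}
\item $N^\alpha(\Op S)$ is not spatial for any $\alpha\ge1$.
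\item Every subspace of $S$ with fewer than $\kappa$ points is discrete.
\item Every quotient of $\Op S$ with fewer than $\kappa$ elements is a powerset.
\item $N^2(\Op S)$ is boolean.
\end{enumerate}
Consequently, for no $\alpha\ge1$ is there a set of spaces $($or of frames$)$ such that, for all spatial $L$, the frame $N^\alpha(L)$ is spatial iff no member of the set embeds in $Y_L$ $($or is a quotient of $L)$.
\end{theorem}

\begin{proof}
Let $X=\kappa^\omega$, with $\kappa$ discrete. Each nonempty open subset of $X$ contains $\kappa$ disjoint nonempty open sets. Let $S$ be the same set, with open sets $U\setminus A$, where $U$ is open and $A$ is nowhere dense in $X$ (see \cite{Nja65}). Nowhere dense subsets of $X$ are closed and discrete in $S$. Any other subset meets $\kappa$ pairwise disjoint open sets. This gives (2). As $S$ is crowded and Hausdorff, Lemma~\ref{lem: splitting} gives (1).

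(3). Let $h:\Op S\to M$ be onto, and let $F$ be the complement of the largest open set sent to $0$. If $F$ is nowhere dense in $X$, then $M$ is a quotient of the powerset $\Op F$, hence a powerset. Otherwise $M$ has $\kappa$ pairwise disjoint nonzero elements.

(4). Let $L=\Op S$ and let $j$ be the double negation nucleus. We have $j=\bigvee_{U\in L}(u_{jU}\wedge v_U)$, where $u_a=a\vee(-)$ and $v_a=a\to(-)$. The downset of $u_{jU}\wedge v_U$ in $N(L)$ is isomorphic to the assembly of the locally closed subspace $jU\setminus U$. This subspace is nowhere dense in $X$, hence discrete. So $j$ is a join of atoms of $N(L)$, and $\down j$ is boolean. The frame $\up j\cong N(\RO(S))$ is also boolean. Thus, $N^2(L)\cong N(\down j)\times N(\up j)$ is boolean.

Finally, given a set as in the statement, choose $\kappa$ larger than the size of each of its members. By (1)--(3), one of the members is a discrete space (or a powerset). But the tower of a powerset is spatial at every stage, a contradiction.
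\end{proof}

By (1) and (4), Theorem~\ref{thm: boolean} also fails for arbitrary spatial frames. Our last example shows that in Theorems~\ref{thm: spatial} and~\ref{thm: first countable} first countability cannot be weakened to the Fr\'echet property, even if all crowded Hausdorff spaces are forbidden.

\begin{example} \label{ex: frechet}
Let $S=\omega^{<\omega}$. Declare $U$ open if, whenever $p\in U$ and $r\sqsupseteq p$, almost all children $rn$ of $r$ belong to $U$. Cones and cofinite sets are open, so $S$ is a splitting $T_1$-space, and $N(\Op S)$ is not spatial. The closure of a set $A$ consists of $A$ and the nodes $p$ such that some $r\sqsupseteq p$ has infinitely many children in $A$. These children converge to $p$, so $S$ is Fr\'echet. An irreducible set contains no incomparable nodes, and branches are discrete. So $S$ is sober.

Let $A$ be a crowded subspace. Then $A$ contains nodes $p\sqsubset q$. Since $q$ is not isolated in $A$, some $r\sqsupseteq q$ has infinitely many children in $A$, and they converge to both $p$ and $q$. Thus, $A$ is not Hausdorff, and every Hausdorff subspace of $Y_{\Op S}\cong S$ is scattered.
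\end{example}

\end{document}
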